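\documentclass[twoside,aps,floatfix]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\E}{\mathbb{E}}
\newcommand{\atanh}{\operatorname{artanh}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Uniqueness of the replica-symmetric solution for Levy spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The replica-symmetric theory of a Levy spin glass rests on a non-linear
integral equation for the distribution of local fields. Below the
transition temperature $T_c$ its solutions have so far been accessible
only through expansions and numerical iteration. We prove that in zero
field the equation has exactly one non-trivial solution for every
$0\le T<T_c$ and none for $T\ge T_c$, and that in a non-zero field it
has exactly one solution at every temperature. Iteration converges to
the non-trivial solution exponentially fast from every non-trivial
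starting point. In zero field this solution is unimodal, has exponential
tails, and violates the de Almeida-Thouless condition for all
$0<T<T_c$. The results hold for all Levy exponents $0<\al<2$.
Uniqueness, convergence and instability extend to the Viana-Bray model
and to the Bethe lattice with Gaussian couplings. The main step is to
show that the average over a bond acts on characteristic functions
through a positive kernel.
\end{abstract}

\maketitle

\section{Introduction}
The mean-field theory of a spin glass usually starts from its
replica-symmetric (RS) solution. In the Sherrington-Kirkpatrick (SK)
model \cite{SK} the local fields are Gaussian and this solution is fixed
by one scalar equation. A lemma due to Lata{\l}a and to Guerra
\cite{Guerra,Talagrand} guarantees that it has at most one positive
root, whatever the temperature and the external field. It therefore
makes sense to speak of {\it the} RS free energy and of {\it the} de
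Almeida-Thouless (AT) line \cite{AT}.

As soon as a spin has some strong bonds the order parameter becomes a
whole distribution $P(h)$ of local fields. This happens in the
Viana-Bray (VB) model \cite{ViBr}, on the Bethe lattice
\cite{Thouless,MePa}, and in the Levy spin glass of Cizeau and Bouchaud
\cite{CiBo}, whose couplings have power-law tails. Uniqueness is then a
real issue. For $\pm J$ couplings on the Bethe lattice at zero
temperature, for example, many different solutions coexist
\cite{Katsura}.

For the Levy glass the self-consistent equation for $P(h)$ was derived
by Janzen, Hartmann and Engel \cite{JHE}. They obtained the transition
temperature $T_c$ from the linear instability of the paramagnetic
solution, and they left open the solution of the equation and the
stability of replica symmetry below $T_c$. Both problems were taken up
by Neri, Metz and Boll\'e \cite{NMB} and by Janzen, Engel and M\'ezard
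\cite{JEM}. The latter observed that numerical iteration converges
quickly, computed the AT line, and concluded that there is no stable RS
glass phase in zero field. Away from $T_c$ these conclusions rest on the
numerically determined $P(h)$. Rigorous work on the Levy glass has
established, for $1<\al<2$, the existence of the free energy
\cite{JaLo,CKS}, a variational formula for it, and its value in zero
field above $T_c$ \cite{CKS}. For diluted models the M\'ezard-Parisi
formula has recently been proved \cite{OpenAI,Panchenko}. These results
do not determine the solutions of the RS equation below $T_c$.

The closest rigorous results on the equation itself concern diluted
systems. Chayes, Chayes, Sethna and Thouless \cite{CCST} and Carlson
{\it et al.} \cite{Carlson} constructed a stable non-trivial solution
for the $\pm J$ Bethe lattice near the transition by bifurcation theory,
and Bleher \cite{Bleher} found a stable solution at zero temperature.
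Biswas, Chen and Sen \cite{BCS} proved uniqueness for general
interactions at high temperature and on graphs without a giant
component. Yu and Polyanskiy \cite{YuPo} proved uniqueness at all
temperatures for the related recursion on the Nishimori line, by
constructing a metric in which it contracts. Their metric relies on the
Nishimori symmetry, which is absent in a spin glass with unbiased
couplings.

In the present paper we settle existence, uniqueness and convergence for
the Levy glass at all temperatures, in all external fields of finite
variance, and for all $0<\al<2$. We too use a contraction, but it has a
different origin. The power law of the Levy couplings is a superposition
of Gaussians, and we show that the average over a Gaussian bond acts on
the Fourier transform of $P(h)$ through a positive kernel. For this
reason the proof also covers Gaussian couplings on trees with a general
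degree distribution.

Section \ref{model} fixes the models. In section \ref{cavity} we recall
the self-consistent equation and state the results. The positivity of
the kernel is derived in section \ref{kernel} and is used in section
\ref{solution} to classify the solutions. Section \ref{lowT} treats the
shape and the stability of the solution in zero field, and section
\ref{discussion} contains some concluding remarks.

\section{The model}
\label{model}
The Levy spin glass consists of $N$ Ising spins with energy
\begin{equation}
  H=-N^{-1/\al}\sum_{i<j}J_{ij}S_iS_j-\sum_i B_iS_i\; .
\end{equation}
The $J_{ij}$ are independent with characteristic function
$e^{-|k|^\al}$, $0<\al<2$. The external fields are independent copies of
a random variable $B$ with $\E B^2<\infty$. This includes a uniform
field. For $N\to\infty$ the rescaled couplings of one spin form a
Poisson process with intensity
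\begin{equation}\label{eq:levy}
  \nu(J)=\frac{C(\al)}{|J|^{\al+1}}\; ,\qquad
  C(\al)=\frac{\Gamma(\al+1)\sin(\pi\al/2)}{\pi}\; .
\end{equation}

We allow more generally any bond density of the form
\begin{equation}\label{eq:mix}
  \nu(J)=\int\rho(dt)\,p_t(J)\; ,\qquad
  p_t(J)=\frac{e^{-J^2/4t}}{\sqrt{4\pi t}}\; ,\qquad
  \int dJ\,\nu(J)\min(J^2,|J|^\epsilon)<\infty\; ,
\end{equation}
with a non-zero positive measure $\rho$ on $(0,\infty)$ and some
$0<\epsilon\le2$. Such a $\nu$ is even, positive and decreasing in
$|J|$. The Levy case (\ref{eq:levy}) corresponds to
$\rho(dt)\propto t^{-1-\al/2}dt$ and $\epsilon<\al$.

The bonds $J_i$ that feed into a site may be generated in two ways. To
treat them together we attach to each a function $\Phi$ and two numbers
$d$ and $\eta$.
\begin{itemize}
\item[(P)] The $J_i$ form a Poisson process with intensity $\nu$. We put
  $\Phi(x)=e^{-x}$, $d=1$, $\eta=0$. This covers the Levy glass and the
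  VB model with Gaussian couplings.
\item[(G)] The $J_i$ are independent with probability density $\nu$.
  Their number has generating function $g(z)\not\equiv z$ and mean
  $0<d<\infty$. We put $\Phi(x)=g(1-x)$, $\eta=1$. The Bethe lattice is
  $g(z)=z^d$, $d\ge2$.
\end{itemize}
In both cases the mean density of bonds is $d\,\nu(J)$, and
$\Phi(0)=1$, $\Phi'(0)=-d$, $|\Phi'|\le d$.

\section{Cavity analysis}
\label{cavity}
A spin with cavity field $h$ transmits through a bond $J$ the field
\begin{equation}
  u(J,h)=\frac1\beta\atanh(\tanh\beta J\,\tanh\beta h)\; ,
\end{equation}
where $\beta=1/T$. At $T=0$ we have $u=\sgn(Jh)\min(|J|,|h|)$ and read
$\tanh\beta J$ as $\sgn J$. The function $u$ is odd in each argument.
For $J,h>0$ it is non-decreasing and concave in each argument with slope
at most one, and $u\le\min(J,h\tanh\beta J)$.

One step of the cavity iteration maps a distribution $P_n$ to the
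distribution $P_{n+1}$ of
\begin{equation}\label{eq:rec}
  B+\sum_i u(J_i,h_i)\; ,
\end{equation}
where the $h_i$ are drawn independently from $P_n$. The terms of the sum
have independent symmetric signs, and an infinite sum converges when
taken in order of decreasing $|J_i|$. The characteristic function of
$P_{n+1}$ is
\begin{equation}\label{eq:char}
  \hat P_{n+1}(k)=\E e^{ikB}\;\Phi(\psi_n(k))\; ,\qquad
  \psi_n(k)=\int P_n(dh)\,G(k,h)\; ,
\end{equation}
with
\begin{equation}\label{eq:G}
  G(k,h)=\int dJ\,\nu(J)\,\big[1-\cos ku(J,h)\big]\; .
\end{equation}
By a {\it solution} we mean any probability distribution on the real
line that is a fixed point of this map. For the Levy glass in zero field
the fixed-point condition reads
\begin{equation}\label{eq:JHE}
  \hat P(k)=\exp\left(-C(\al)\int P(dh)\int\frac{dJ}{|J|^{\al+1}}
  \big[1-\cos ku(J,h)\big]\right)\; ,
\end{equation}
which is the equation of \cite{JHE}. The paramagnetic solution
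$P=\delta$ is linearly unstable if
\begin{equation}
  \lambda:=d\int dJ\,\nu(J)\tanh^2\beta J
\end{equation}
exceeds one. At $T=0$ the value $\lambda=\infty$ is allowed. For the
Levy glass $\lambda=(T_c/T)^\al$ with
$T_c^\al=C(\al)\int dy\,|y|^{-\al-1}\tanh^2y$ \cite{CiBo,JHE}.

We shall prove the following statements for all models of section
\ref{model} and all $0\le T<\infty$.
\begin{itemize}
\item[(A)] {\it If $B\equiv0$ and $\lambda\le1$, then $P_n\to\delta$ for
  every $P_0$. In particular $\delta$ is the only solution.}
\item[(B)] {\it If $B\not\equiv0$ or $\lambda>1$, there is exactly one
  solution $P_*\neq\delta$. For every $P_0$, except $P_0=\delta$ in zero
  field, there are constants $A<\infty$ and $r<1$ such that}
  \begin{equation}\label{eq:rate}
    \sup_k|\hat P_n(k)-\hat P_*(k)|\le A\,r^n\; .
  \end{equation}
  {\it For the Levy glass the densities converge uniformly at the same
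  rate.}
\item[(C)] {\it If $B\equiv0$, $\lambda>1$ and $T>0$, then $P_*$ is
  unimodal, and the contribution (\ref{eq:chi}) of the spins at distance
  $n$ to its spin-glass susceptibility grows exponentially with $n$.}
\end{itemize}
Statement (A) follows from the standard second-moment argument
(cf.\ \cite{CCST}) and is included for completeness. The main result is
(B). Below, $a$ and $A$ denote positive constants that may change from
line to line. They never depend on $k$ or $n$.

\section{The cavity kernel}
\label{kernel}
The integrand of (\ref{eq:G}) oscillates, so the iteration has no
obvious monotonicity. The aim of this section is to show that
$G(k,h)$ is nevertheless a positive superposition of the functions
$1-\cos sh$. Throughout we take $k,s>0$.

\subsection{A single bond}
For $T>0$ we may set $\beta=1$ by rescaling $J$, $h$, $k$ and $t$. Then
$u=\frac12\ln[\cosh(h+J)/\cosh(h-J)]$. With subscripts denoting partial
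derivatives and $\tau_\pm=\tanh(h\pm J)$ we have
$u_J=(\tau_++\tau_-)/2$, $u_h=(\tau_+-\tau_-)/2$ and
$\tanh2J=(\tau_+-\tau_-)/(1-\tau_+\tau_-)$. Hence, for $J>0$,
\begin{equation}
  u_{JJ}=u_{hh}\; ,\qquad u_J^2-u_h^2=1-2u_h\coth2J\; .
\end{equation}
It follows that $F=e^{\pm iku}$ obeys the linear equation
\begin{equation}\label{eq:pde}
  F_{JJ}=F_{hh}-k^2F\mp2ik\coth(2J)\,F_h\; .
\end{equation}
Its coefficients do not depend on $h$. Therefore
$u_hF=F_h/(\pm ik)$ obeys it as well, and this function decays
exponentially in $h$ together with its derivatives. Since $u$ is odd in
$h$ its Fourier transform is real,
\begin{equation}\label{eq:Y}
  Y_\pm(J):=\int dh\,u_h\,e^{\pm iku-ish}=\int dh\,u_h\cos(ku\mp sh)\; ,
\end{equation}
and (\ref{eq:pde}) turns into
\begin{equation}\label{eq:ode}
  Y_\pm''=-(k^2+s^2)\,Y_\pm\pm2ks\coth(2J)\,Y_\pm\; ,\qquad
  Y_\pm(0)=0\; ,\qquad Y_\pm'(0)=\kappa\; .
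\end{equation}
Here $\kappa=\int dh\,\cos(sh)/\cosh^2h=\pi s/\sinh(\pi s/2)$ is
positive and the same for both signs. From (\ref{eq:Y}) we also get
$|Y_\pm|\le2J$ and $|Y_\pm'|\le2+2kJ$.

At $T=0$ the integral (\ref{eq:Y}) equals
$2\sin((k\mp s)J)/(k\mp s)$. This satisfies (\ref{eq:ode}) with
$\kappa=2$ and with $\coth2J$ replaced by $1$. With this replacement the
next subsection applies to $T=0$ too.

\subsection{Average over the couplings}
Consider first a single Gaussian, $\nu=p_t$, and put
\begin{equation}
  I_\pm(t)=\int_0^\infty dJ\,p_t(J)\,Y_\pm(J)\; ,\qquad
  |I_\pm(t)|\le2\sqrt{t/\pi}\; .
\end{equation}
We use the heat equation $\partial_tp_t=p_t''$, integrate by parts
twice, and insert (\ref{eq:ode}). This gives
\begin{equation}\label{eq:dI}
  \frac{dI_\pm}{dt}=\frac{\kappa}{\sqrt{4\pi t}}-(k^2+s^2)\,I_\pm
  \pm2ks\int_0^\infty dJ\,p_t(J)\coth(2J)\,Y_\pm(J)\; .
\end{equation}

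The equation closes because $\coth2J$ is itself a positive superposition
of Gaussians. Indeed, for $J>0$,
\begin{equation}
  \coth2J=1+2\sum_{j\ge1}e^{-4jJ}\; ,\qquad
  e^{-4jJ}=\int_0^\infty dy\,\frac{2j}{\sqrt{\pi y^3}}\,
  e^{-4j^2/y}\,e^{-yJ^2}\; ,
\end{equation}
so that $\coth2J=\int\mu(dy)\,e^{-yJ^2}$ with a positive measure $\mu$
on $[0,\infty)$. At $T=0$ only the unit mass at $y=0$ is kept. Moreover
$p_t(J)e^{-yJ^2}=(1+4yt)^{-1/2}p_{t/(1+4yt)}(J)$. Integrating
(\ref{eq:dI}) from $t=0$ we thus find
\begin{equation}\label{eq:volterra}
  I_\pm=I_0\pm\mathcal{L}I_\pm\; ,\qquad
  I_0(t)=\kappa\int_0^t dt'\,
  \frac{e^{-(k^2+s^2)(t-t')}}{\sqrt{4\pi t'}}>0\; ,
\end{equation}
where the operator
\begin{equation}
  (\mathcal{L}f)(t)=2ks\int_0^t dt'\,e^{-(k^2+s^2)(t-t')}
  \int\frac{\mu(dy)}{\sqrt{1+4yt'}}\;f\Big(\frac{t'}{1+4yt'}\Big)
\end{equation}
maps positive functions to positive functions.

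To solve (\ref{eq:volterra}) we use the norm
$\|f\|=\sup_{t>0}e^{-\xi t}|f(t)|/\sqrt t$ with $\xi>0$, in which $I_0$
and $I_\pm$ are finite. From $J\coth2J\le J+1/2$ we have
\begin{equation}
  \int\mu(dy)\,\frac{\sqrt t}{1+4yt}
  =\sqrt\pi\int_0^\infty dJ\,p_t(J)\,J\coth2J\le1+\sqrt t\; .
\end{equation}
Since $\min(t,1/\xi)\le\sqrt{t/\xi}$, it follows that
\begin{equation}
  |(\mathcal{L}f)(t)|\le2ks\|f\|\int_0^tdt'\,e^{\xi t'}(1+\sqrt{t'})
  \le2ks\,(\xi^{-1/2}+\xi^{-1})\,\|f\|\,e^{\xi t}\sqrt t\; .
\end{equation}
For large $\xi$ the norm of $\mathcal{L}$ is less than one. Then
$I_\pm=\sum_{j\ge0}(\pm\mathcal{L})^jI_0$, and the even terms cancel in
the difference:
\begin{equation}\label{eq:pos}
  I_+-I_-=2\sum_{j\ \mathrm{odd}}\mathcal{L}^jI_0>0\; .
\end{equation}

Now let $f(h)=\int dJ\,p_t(J)[\cos ku(J,h)-\cos kJ]$. This function is
even and continuous. It is integrable because
$\int_0^\infty dh\,(J-u)=\int_0^\infty dh\,h\,u_h\le J(J+1)$ for $J>0$.
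An integration by parts in $h$ yields
\begin{equation}
  \int dh\,f(h)\cos sh
  =\frac{2k}{s}\int_0^\infty dJ\,p_t(J)\int dh\,u_h\sin ku\,\sin sh
  =\frac ks\,(I_+-I_-)>0\; .
\end{equation}
A continuous integrable function with a non-negative Fourier transform
has an integrable transform and is recovered from it by inversion. Thus
$f(h)=\int_0^\infty ds\,K_t(k,s)\cos sh$ with
$K_t=k(I_+-I_-)/(\pi s)$, and $f(0)=1-e^{-tk^2}$. For $\nu=p_t$ we have
$G(k,h)=f(0)-f(h)$. Superposing these kernels with the weight
$\rho(dt)$ we arrive at
\begin{equation}\label{eq:K}
  G(k,h)=\int_0^\infty ds\,K(k,s)\,(1-\cos sh)\; ,\qquad K(k,s)>0\; .
\end{equation}
We write $(Kf)(k)=\int_0^\infty ds\,K(k,s)f(s)$. The total weight
$K1=\int\rho(dt)(1-e^{-tk^2})$ is finite, and in case (G) it is at most
one.

With $c(s)=\E\cos sB$ the iteration (\ref{eq:char}) now takes the form
\begin{equation}\label{eq:M}
  \psi_{n+1}=\mathcal{M}\psi_n\; ,\qquad
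  \mathcal{M}\psi:=K\big[1-c\,\Phi(\psi)\big]\; .
\end{equation}
It is a pointwise non-linearity followed by a positive linear operator.

\subsection{Bounds on the kernel}
We need estimates that are uniform in $k$. Let $m(k)=\min(1,k^2)$ and
\begin{equation}
  V(k)=\int_{-1}^1dJ\,\nu(J)\,m(kJ)\; ,\qquad v=V(1)>0\; ,\qquad
  v\,m(k)\le V(k)\le v\,k^2\; .
\end{equation}
For $L\ge1$ and $|h|\le L$ we use $1-\cos x\le2m(x)$ and
$|u|\le\min(|J|,L)$ to obtain
\begin{equation}\label{eq:Gup}
  G(k,h)\le M(L)\,V(k)\; ,\qquad
  M(L)=2+\frac2v\int_{|J|>1}dJ\,\nu(J)\min(J^2,L^2)\; .
\end{equation}
By dominated convergence $M(L)/L^2\to0$ for $L\to\infty$.

For a lower bound let $|h|\ge h_0>0$ and $\gamma=u(1,h_0)\le1$. By
concavity $|u(J,h)|\ge\gamma|J|$ for $|J|\le1$. Since $|u_J|\le1$ and
$\nu$ decreases, the image of $\nu$ under $J\mapsto u$ has density at
least $\nu(u/\gamma)$ for $|u|<\gamma$. Therefore
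\begin{equation}
  \int dJ\,\nu(J)\,[1\mp\cos ku]\ge
  \gamma\int_{-1}^1dJ\,\nu(J)\,[1\mp\cos k\gamma J]\; .
\end{equation}
On $[-1,1]$ the function $\nu$ is a positive superposition of indicator
functions of intervals $[-l,l]$. For each of them we apply
$1-\sin(x)/x\ge m(x)/7$ and $1+\sin(x)/x\ge1/2$, with the result
\begin{equation}\label{eq:Glow}
  G(k,h)\ge\frac{\gamma^3}{7}\,V(k)\; ,\qquad
  \text{and in case (G)}\quad 2-G(k,h)\ge\frac{\gamma v}2\; .
\end{equation}

These bounds carry over to $K$. First,
$m(s)\le7\int_0^1dh\,(1-\cos sh)$, so $Km\le7M(1)V$. Second,
$1-\cos s\le2L^{-2}(1-\cos sL)$ for $s\le1/L$, and hence
\begin{equation}
  G(k,1)\le\frac{2M(L)}{L^2}\,V(k)+2\int_{1/L}^\infty ds\,K(k,s)\; .
\end{equation}
We bound the left side from below by (\ref{eq:Glow}) and choose $L$
large. With $s_0=1/L$ we then have for all $k$
\begin{equation}\label{eq:Kbounds}
  (Km)(k)\le A\,V(k)\; ,\qquad
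  \int_{s_0}^\infty ds\,K(k,s)\ge a\,V(k)\; .
\end{equation}

\section{Solutions of the self-consistent equation}
\label{solution}

\subsection{Second moment}
We first show that the iteration forgets the tails of $P_0$. Suppose
that $P_n$ has a finite absolute moment of order $p<2$, which is
trivially true for $p=0$, and let $p'=\min(p+\epsilon,2)$. The bonds
with $|J_i|\le1$ contribute to (\ref{eq:rec}) a term of variance at most
$d\,v$. For the other bonds $|u|^{p'}\le|J|^\epsilon|h|^p$, and the
average over the signs gives
\begin{equation}
  \E\Big|\sum_{|J_i|>1}u(J_i,h_i)\Big|^{p'}\le
  \E\sum_{|J_i|>1}|u(J_i,h_i)|^{p'}<\infty\; .
\end{equation}
So $P_{n+1}$ has a finite moment of order $p'$, and
$Q_n=\int P_n(dh)h^2$ is finite after finitely many steps. From then on
\begin{equation}\label{eq:Q}
  Q_{n+1}=\E B^2+d\int dJ\,\nu(J)\int P_n(dh)\,u^2(J,h)
  \le\E B^2+d\int dJ\,\nu(J)\min(J^2,Q_n)\; .
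\end{equation}
The right side is increasing in $Q_n$ and is $o(Q_n)$ for large $Q_n$.
Consequently $Q_n$ remains bounded.

\subsection{Spin-glass transition}
Let $B\equiv0$ and $\lambda\le1$. Then
$Q_{n+1}=\int P_n(dh)\,h^2\Lambda(h)$, where
$\Lambda(h)=d\int dJ\,\nu\,u^2/h^2$ is non-increasing in $|h|$ and
strictly smaller than $\lambda$ for $h\ne0$. Thus $Q_n$ decreases, and
for every $h_0>0$
\begin{equation}
  (1-\Lambda(h_0))\int_{|h|\ge h_0}P_n(dh)\,h^2\le Q_n-Q_{n+1}\to0\; .
\end{equation}
Hence $Q_n\to0$, which proves (A).

In the situation of (B) the iteration instead stays away from $\delta$.
More precisely, we claim that there is an $h_0>0$ with
\begin{equation}\label{eq:away}
  P_n(|h|\ge h_0)\ge a\qquad\text{for all } n\ge1\; .
\end{equation}
For $B\not\equiv0$ this is immediate. The sum in (\ref{eq:rec}) is
symmetric, so the probability in question is at least half that of
$|B|\ge h_0$.

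For $B\equiv0$ and $\lambda>1$ we construct a barrier from
$\theta(k)=1-e^{-\sigma^2k^2/2}$. Let $Z$ be a standard Gaussian
variable and $X_\sigma=u(J,\sigma Z)/\sigma$. By (\ref{eq:K}), with
$x=\sigma k$,
\begin{equation}
  \frac{(K\theta)(k)}{\theta(k)}=\int dJ\,\nu(J)\,
  \frac{1-\E\cos xX_\sigma}{1-e^{-x^2/2}}\; .
\end{equation}
Fix $J\ne0$ and let $\sigma\to0$. Then $X_\sigma\to Z\tanh\beta J$ in
mean square. As a monotone function of $Z$ it converges locally
uniformly together with its derivative, so its distribution also
converges in total variation. For $x\le1$ we use the first fact and
$|\cos y-\cos y'|\le|y^2-y'^2|/2$, and for $x\ge1$ we use the second.
The fraction under the integral therefore tends, uniformly in $x>0$, to
\begin{equation}
  \frac{1-\exp(-\frac12x^2\tanh^2\beta J)}{1-\exp(-\frac12x^2)}
  \ge\tanh^2\beta J\; .
\end{equation}
By Fatou's lemma we may fix $\sigma$ such that
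$d\,K\theta\ge\lambda'\theta$ with some $\lambda'>1$.

Since $\Phi$ is convex on $[0,1]$ with $\Phi'(0)=-d$, we have for all
sufficiently small $b>0$
\begin{equation}\label{eq:barrier}
  K[1-\Phi(b\theta)]\ge(1-\Phi(b))\,K\theta\ge b\theta\; .
\end{equation}
Suppose that $\psi_n\ge b\theta$ and, in case (G), also
$2-\psi_n\ge b\theta$. Then $|\Phi(\psi_n)|\le\Phi(b\theta)$, because
$|g(z)|\le g(|z|)$. Now $\psi_{n+1}=K[1-\Phi(\psi_n)]$, and in case (G)
$2-\psi_{n+1}\ge K[1+\Phi(\psi_n)]$. By (\ref{eq:barrier}) the same
inequalities therefore hold at step $n+1$. If $P_0\neq\delta$ they hold
at $n=0$ for small $b$, by (\ref{eq:Glow}). We conclude that
\begin{equation}
  \int P_n(dh)\,(1-\cos h)\ge1-\Phi(b\theta(1))>0
\end{equation}
for all $n\ge1$. This implies (\ref{eq:away}) for small $h_0$.

\subsection{Uniqueness and convergence}
The bound on $Q_n$ gives $1-\operatorname{Re}\hat P_n\le A\,m$. Together
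with (\ref{eq:Glow}), (\ref{eq:Kbounds}) and (\ref{eq:away}) this shows
that after finitely many steps all $\psi_n$ lie in a set $\mathcal{S}$
of measurable functions on $(0,\infty)$ defined by
\begin{equation}\label{eq:S}
  a\,V\le\psi\le A\,V\; ,\qquad\text{and in case (G)}\quad\psi\le2-a\; .
\end{equation}
For two different starting points the constants may be chosen in common.
We introduce
\begin{equation}
  \omega(x)=x(2-\eta x)\; ,\qquad
  \ell(x)=\frac12\ln\frac{x}{2-\eta x}\; ,\qquad
  D(\psi,\tilde\psi)=\sup_{k>0}
  \big|\ell(\psi(k))-\ell(\tilde\psi(k))\big|\; ,
\end{equation}
so that $\ell'=1/\omega$. With the distance $D$ the set $\mathcal{S}$ is
complete and has finite diameter. For $\eta=0$ this is Thompson's metric
\cite{Thompson}. For $\eta=1$ it is built from the Poincar\'e metric of
the unit disc, as in the fixed-point theorem of Earle and Hamilton
\cite{EaHa}.

The non-linearity satisfies
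\begin{equation}\label{eq:Delta}
  \Delta(x):=1-\Phi(x)^2-|\Phi'(x)|\,\omega(x)>0
\end{equation}
for $x>0$ in case (P) and for $0<x<2$ in case (G). In case (P) we have
$\Delta=2e^{-x}(\sinh x-x)$, which tends to one for $x\to\infty$. In
case (G) the inequality reads $|g'(z)|(1-z^2)<1-g(z)^2$ for $-1<z<1$.
This is the Schwarz-Pick lemma for a holomorphic self-map of the unit
disc that is not an automorphism. It applies because the only generating
function among the real automorphisms $(z+z_0)/(1+z_0z)$ is $g(z)=z$,
which we have excluded.

Take $\psi,\tilde\psi\in\mathcal{S}$ at distance $D$ and join them by
the path $\psi_\tau$, $0\le\tau\le1$, along which $\ell(\psi_\tau)$ is
linear in $\tau$. The path stays in $\mathcal{S}$ and
$|\partial_\tau\psi_\tau|\le D\,\omega(\psi_\tau)$. Put
$z=1-c\,\Phi(\psi_\tau)$. Then $z(2-z)=1-c^2\Phi^2\ge1-\Phi^2$, and
(\ref{eq:Delta}) gives
\begin{equation}
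  |\partial_\tau z|\le D\,\big[z(2-z)-\Delta(\psi_\tau)\big]\; .
\end{equation}
Only $|c|\le1$ has been used here, which is why the distribution of the
external field plays no role. Next,
$K[z(2-z)]\le\omega(Kz)$. This is obvious in case (P). In case (G) it
follows from $(Kz)^2\le K1\cdot K(z^2)\le K(z^2)$. The positivity of $K$
thus yields
\begin{equation}\label{eq:step}
  |\partial_\tau Kz|\le D\,\big[\omega(Kz)-K\Delta(\psi_\tau)\big]\; .
\end{equation}

It remains to compare the two terms in the bracket. By (\ref{eq:S}) and
(\ref{eq:Delta}), $\Delta(\psi_\tau(s))$ is bounded below by a positive
constant for $s\ge s_0$. Furthermore
\begin{equation}
  z(s)\le\min\big(2,\;1-c(s)+d\,\psi_\tau(s)\big)\le A\,m(s)\; .
\end{equation}
With (\ref{eq:Kbounds}) we obtain
\begin{equation}
  a\,V\le K\Delta(\psi_\tau)\le\omega(Kz)\le2Kz\le A\,V\; .
\end{equation}
The bracket in (\ref{eq:step}) is therefore at most $r\,\omega(Kz)$,
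with one constant $r<1$ for all $k$ and all paths in $\mathcal{S}$.
Dividing by $\omega(Kz)$ and integrating over $\tau$ we find
\begin{equation}\label{eq:contraction}
  D(\mathcal{M}\psi,\mathcal{M}\tilde\psi)\le r\,D(\psi,\tilde\psi)
  \qquad\text{for }\psi,\tilde\psi\in\mathcal{S}\; .
\end{equation}

Applied to consecutive iterates, (\ref{eq:contraction}) shows that
$D(\psi_n,\psi_*)\le A\,r^n$ for some $\psi_*\in\mathcal{S}$ and all
large $n$. Applied to two different sequences of iterates, it shows that
$\psi_*$ does not depend on $P_0$. Since $|\Phi'|\,\omega\le1$ we have
$|\Phi(\psi_n)-\Phi(\psi_*)|\le D(\psi_n,\psi_*)$. The characteristic
functions (\ref{eq:char}) hence converge uniformly. By the continuity
theorem their limit belongs to a distribution $P_*$, and (\ref{eq:rate})
holds.

The function $G(k,h)$ is bounded and continuous in $h$, so we may pass
to the limit in (\ref{eq:char}). Thus $P_*$ is a solution. It differs
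from $\delta$ because $\psi_*\ge aV$, and it has a finite second moment.
Any other solution different from $\delta$ can be taken as $P_0$ and
must therefore equal $P_*$. Finally, for the Levy glass
$|e^{-\psi_n}-e^{-\psi_*}|\le A\,Ve^{-aV}D(\psi_n,\psi_*)$, and $V(k)$
grows like $k^\al$. Fourier inversion then gives the uniform convergence
of the densities. This completes the proof of (B).

\section{The low-temperature solution}
\label{lowT}
Any property that is preserved by the iteration and by weak limits, and
that holds for one non-trivial $P_0$, is now known to hold for $P_*$. We
exploit this for $B\equiv0$, $\lambda>1$ and $T>0$.

\subsection{Shape of the field distribution}
A symmetric distribution is unimodal if it is a mixture of $\delta$ and
of uniform distributions on intervals $[-l,l]$. This class is closed
under mixtures and weak limits and, by Wintner's theorem, under
convolutions \cite{DJ}.

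We check that $u(J,h)$ is unimodal if $J$ and $h$ are independent,
symmetric and unimodal. It suffices to take $\beta=1$ and $J$, $h$
uniform on intervals $(0,l_1)$, $(0,l_2)$. The variables
$x=-\ln\tanh J$ and $y=-\ln\tanh h$ then have densities proportional to
$1/\sinh x$ and $1/\sinh y$ on half-lines $x>x_0$ and $y>y_0$. Their sum
is $\zeta=-\ln\tanh u$, and $|d\zeta/du|=2\sinh\zeta$. The density of
$u$ vanishes for $\zeta<x_0+y_0$ and is otherwise proportional to
\begin{equation}
  \int_{x_0}^{\zeta-y_0}\frac{\sinh\zeta\;dx}{\sinh x\,\sinh(\zeta-x)}
  =\int_{x_0}^{\zeta-y_0}dx\,\coth x+\int_{y_0}^{\zeta-x_0}dy\,\coth y\; .
\end{equation}
This increases with $\zeta$ and hence decreases with $u$, as required.

If $\nu$ has finite mass, (\ref{eq:rec}) therefore preserves
unimodality. If not, we replace $\nu$ by $\min(\nu,L)$ in one step of
the iteration and let $L\to\infty$. Starting from a uniform $P_0$ we
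conclude that $P_*$ is unimodal.

For the Levy glass two further properties follow. The first concerns the
temperature dependence. Written for the variable $\beta h$, the
iteration (\ref{eq:M}) reads $\psi\mapsto\beta^\al K^{(1)}[1-e^{-\psi}]$,
where $K^{(1)}$ is the kernel at $\beta=1$. This map is increasing in
$\psi$ and strictly increasing in $\beta$. Iterating from the same
distribution of $\beta h$ at two temperatures we see that the fixed
point is strictly increasing in $\beta$. In these units the
Edwards-Anderson parameter is
\begin{equation}
  q=\int P_*(dh)\tanh^2\beta h
  =\int_0^\infty ds\,\frac{s\,(1-e^{-\psi_*(s)})}{\sinh(\pi s/2)}\; ,
\end{equation}
so $q$ increases strictly on cooling throughout $0<T<T_c$.

The second property concerns the tails. For
$U_n=\int P_n(dh)\cosh(bh)-1$ we have
\begin{equation}
  \ln(1+U_{n+1})\le\int_{|J|<L}dJ\,\nu(J)(\cosh bJ-1)
  +U_n\int_{|J|>L}dJ\,\nu(J)\; .
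\end{equation}
Choose first $L$ and then $b>0$ such that both integrals are at most
$1/4$. Then the bound $U_n\le1$ is preserved, and by Fatou's lemma $P_*$
has an exponential moment.

For the opposite bound let $p(x)=P_*(h>x)$. It is positive because a
non-degenerate symmetric infinitely divisible distribution has unbounded
support. The number of terms in (\ref{eq:rec}) with $|J_i|,|h_i|>x$ is
Poissonian with mean proportional to $x^{-\al}p(x)$, and each of them
exceeds $u(x,x)>x-T/2$ in modulus. Consider the event that there are
exactly two such terms, that both are positive, and that the independent
remainder is non-negative. It shows that
$p(2x-T)\ge a\,x^{-2\al}p(x)^2$ for $x\ge1$. Along the sequence
$x_j=T+2^j$ the quantity $-2^{-j}\ln p(x_j)$ thus increases by at most
$A(j+1)2^{-j}$ per step and stays bounded. Altogether
\begin{equation}\label{eq:tail}
  e^{-Ax}\le P_*(h>x)\le e^{-ax}\qquad\text{for large }x\; .
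\end{equation}

\subsection{Instability of replica symmetry}
Consider the tree generated by $n$ steps of (\ref{eq:rec}), with
independent fields drawn from $P_*$ on its $n$-th generation, and let
$S_0$ be the spin at the root. Replica symmetry is unstable in the sense
of de Almeida and Thouless if
\begin{equation}\label{eq:chi}
  \chi_n=\E\sum_{j\in\text{generation }n}
  \big(\langle S_0S_j\rangle-\langle S_0\rangle\langle S_j\rangle\big)^2
\end{equation}
grows exponentially \cite{Thouless,JEM}. For the SK model in zero field
this instability follows from the Gaussian Poincar\'e inequality. The
argument below adapts the usual proof of that inequality, by integration
by parts, to the sum (\ref{eq:rec}).

The connected correlation in (\ref{eq:chi}) equals $1-\langle
S_0\rangle^2$ times the product of the derivatives $u_h$ along the path
from $j$ to $0$. Let $\tilde h$ be the field that a site receives from
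all incoming bonds except a marked one. In case (P) it has distribution
$P_*$. In case (G) it is a sum of terms $u(J_i,h_i)$ whose number has
generating function $g'/d$. In both cases it is symmetric and unimodal.
Summing over paths one generation at a time gives $\chi_n=\E W_n(h)$,
where $h$ has distribution $P_*$, $W_0(x)=\cosh^{-4}\beta x$, and
\begin{equation}\label{eq:W}
  w_n(y)=\E W_n(y+\tilde h)\; ,\qquad
  W_{n+1}(x)=d\int dJ\,\nu(J)\,u_h(J,x)^2\,w_n(u(J,x))\; .
\end{equation}
By induction $W_n$ and $w_n$ are bounded, even, and non-increasing on
the positive axis. This is where unimodality enters.

Define $R_n=\E[h\int_0^hdx\,W_n(x)]$. We write the first factor $h$ as
the sum (\ref{eq:rec}) and treat each of its terms as the marked bond.
The part $u\int_0^{\tilde h}W_n$ drops out by the sign symmetry of $u$,
and we are left with
\begin{equation}\label{eq:stein}
  R_n=d\int dJ\,\nu(J)\;
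  \E\Big[u(J,h)\int_0^{u(J,h)}dy\,w_n(y)\Big]\; .
\end{equation}
If $\nu$ has infinite mass, one first omits the weakest bonds from that
factor and then restores them, using convergence in mean square.

For $J,h>0$ put $e(x)=u_h(J,x)$ and $f(x)=e(x)\,w_n(u(J,x))$. Both
functions decrease for $x>0$. By (\ref{eq:W}) and (\ref{eq:stein}),
$R_{n+1}-R_n$ is the integral over $J$ and $h$, with a positive weight,
of
\begin{align}\nonumber
  h\int_0^h e f\,dx-\int_0^h e\,dx\int_0^h f\,dx
  &=\iint_{0<x<x'<h}dx\,dx'\,[e(x)-e(x')]\,[f(x)-f(x')]\\
  &\ge\iint_{0<x<x'<h}dx\,dx'\,[e(x)-e(x')]^2\,w_n(u(J,x))\; .
\end{align}
Fix $h_0>0$ with $P_*(h>h_0)>0$ and keep only the region $J\le1$,
$h>h_0$, $x<h_0/3$, $2h_0/3<x'<h_0$. There $e(x)-e(x')\ge aJ$, because
$[e(h_0/3)-e(2h_0/3)]/J$ is continuous and positive and has a positive
limit for $J\to0$. Since $u(J,x)\le\beta Jx$ and $w_n$ is
non-increasing, we also have
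$\int_0^{h_0/3}dx\,w_n(u(J,x))\ge(a/J)\int_0^Jdy\,w_n(y)$. Hence
\begin{equation}
  R_{n+1}-R_n\ge a\,\Sigma_n\; ,\qquad
  \Sigma_n:=\int_0^1dJ\,\nu(J)\,J\int_0^Jdy\,w_n(y)
  \ge\frac v2\int_0^1dy\,w_n(y)\; .
\end{equation}

On the other hand the bonds with $|J|\le1$ contribute at most
$2d\,\Sigma_n$ to (\ref{eq:stein}). The remaining ones contribute at
most $A\,\E[|h|+h^2]\int_0^1dy\,w_n(y)$. So $R_n\le A\,\Sigma_n$, and
therefore $R_{n+1}\ge(1+a)R_n$ with $R_0>0$. Finally the density of
$P_*$ is bounded below on $(0,h_0)$, while
$R_n\le\E[|h|+h^2/h_0]\int_0^{h_0}dx\,W_n(x)$. We obtain
\begin{equation}
  \chi_n\ge a\int_0^{h_0}dx\,W_n(x)\ge a\,R_n\ge a\,(1+a)^n\; ,
\end{equation}
which proves (C).

\section{Discussion}
\label{discussion}
The temperature $T_c$ of the Levy glass was originally identified by a
linear stability analysis of the paramagnet. We have shown that it
governs the full non-linear equation (\ref{eq:JHE}). At and above $T_c$
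there is only the paramagnetic solution. Below $T_c$, down to and
including $T=0$, there is exactly one more, and it attracts every
non-trivial distribution. In an external field the solution is unique at
all temperatures. The RS thermodynamic functions and the AT criterion
studied in \cite{NMB,JEM} are thus unambiguously defined for symmetric
couplings, and the direct iteration used in \cite{JEM} converges from
every non-trivial initial condition. The same holds for Gaussian
couplings in the VB model and on the Bethe lattice, so that the lemma of
Lata{\l}a and Guerra has a counterpart at finite connectivity.

According to (\ref{eq:tail}) the local fields have neither the Gaussian
tails assumed in \cite{CiBo} nor the power-law tails of the couplings.
The instability (C) turns the conclusion of \cite{JEM} that there is no
stable RS glass phase in zero field into a theorem for all $0<\al<2$ and
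$0<T<T_c$. In combination with (B) it also rules out a second, stable
solution which numerical work might have missed.

Our statements concern the RS equation and the associated trees. We have
not proved that the RS solution gives the free energy of the $N$-spin
system on the stable side of the AT line, where this is expected. The
form (\ref{eq:mix}) of the bond density is essential for the positivity
(\ref{eq:pos}). Some such restriction is unavoidable in view of the
$\pm J$ model at $T=0$, and our method does not decide whether
uniqueness holds for $\pm J$ couplings at $T>0$. A ferromagnetic bias as
in \cite{JHE} adds to (\ref{eq:rec}) a uniform field proportional to the
magnetization. By (B) this reduces the search for ferromagnetic
solutions to a single scalar equation, whose roots remain to be counted.

\end{document}
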